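\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of $\W$ convergence guarantees for score-based
generative models beyond log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Pang and Wang recently bounded the $\W$ error of the Euler--Maruyama
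(EM) and Poisson midpoint (PM) diffusion samplers for weakly log-concave
targets. Their iteration complexities are $\tilde{\mathcal O}(\sqrt d/\epsilon)$
and $\tilde{\mathcal O}(\sqrt d/\epsilon^{2/3})$. We prove both of their error
bounds by one short argument. The local error is measured from the exact reverse
process, so no moment estimate for the numerical chain is needed. All the
Bernoulli noise of a PM step is absorbed into the last Brownian increment of that
step by one explicit coupling. A single recursion then controls the
discretization, initialization and score errors together. The proof covers every
step size $h\le1$ and does not assume that the score is Lipschitz in time.
\end{abstract}

\section{Introduction}

Diffusion models \cite{ho} are now a standard way to draw new samples from a
distribution that is known only through data. In the formulation of Song et al.\
\cite{song}, a forward diffusion turns the target $\mu$ into Gaussian noise, and
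samples are produced by simulating its time reversal. A score-based generative
model (SGM) cannot run this reversal exactly. It has to discretize time, start
from the Gaussian law and use a learned score. This note gives a short account of
how the three resulting errors add up in $\W$-distance.

\subsection{Related works on convergence guarantees of SGMs}

Polynomial bounds in total variation hold under mild hypotheses \cite{chen}.
Here we discuss only Wasserstein bounds.

\textbf{Euler-type samplers.}
Gao, Nguyen and Zhu \cite{gao} treated strongly log-concave targets.
Gentiloni-Silveri and Ocello \cite{gso} passed to the weak log-concavity of
Conforti \cite{conforti} and obtained $\tilde{\mathcal O}(d/\epsilon^2)$
iterations. The better rate $\tilde{\mathcal O}(\sqrt d/\epsilon)$ reflects the
fact that the leading part of the local error is a martingale increment.
First-order bounds for several Euler-type samplers are proved in
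\cite{avd,bb,koike,ptw}. In particular, Koike \cite{koike} analyzes the ancestral
DDPM sampler under the hypotheses on the target that we use below.

\textbf{Midpoint methods and Gaussian smoothing.}
The PM method of Kandasamy and Nagaraj \cite{kn} is a discrete relative of the
randomized midpoint method \cite{shenlee}. Its analysis rests on the fact that a
small centered perturbation changes the law of a Gaussian vector only to second
order. Building on Zhai \cite{zhai}, Srinivasan and Nagaraj \cite{sn} used this
fact for perturbations supported on a line, once on each of the $k$ substeps of a
step. Paulin and Whalley \cite{pw} proved a version for every centered
perturbation with a finite fourth moment. For Langevin samplers, Xiong and Rao
\cite{xr} and Chen, Chewi, Lu and Zhang \cite{cclz} smooth the centered error of
one step with the fresh noise of the next.

The closest work is that of Zhang, Pang and Wang \cite{zpw}, whose two main
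theorems we reprove. We know of no other proof of their PM bound. Their argument
follows the substep coupling of \cite{sn}. It compares the exact process with an
auxiliary numerical chain, estimates the fourth moments of that chain, and runs a
separate recursion for each source of error. This suggests a question:

\emph{Does the PM bound follow from one estimate for a whole step, as the bounds
for Euler-type samplers do?}

We show that it does.

\subsection{Contributions of this work}

\begin{itemize}
\item \textbf{One coupling per step.}
The last Brownian increment of a PM step is independent of every point at which
that step evaluates the score. It can therefore smooth all the Bernoulli
corrections at once (Proposition~\ref{prop:local}).

\item \textbf{One recursion for both schemes.}
We restart the scheme from the exact process at each step and propagate the three
errors together, in the manner of local error analysis \cite{mt,ac}. EM is the
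case $k=1$.

\item \textbf{Fewer hypotheses.}
Theorems~\ref{thm:em} and~\ref{thm:pm} imply those of \cite{zpw}. They need no
time regularity of the score and hold for all $h\le1$.
\end{itemize}

The ingredients in Lemmas~\ref{lem:hess}, \ref{lem:drift} and~\ref{lem:smooth}
are known, and for $k=1$ our argument is essentially the martingale argument
mentioned above. What is new is the way they are combined for PM. We prove the
three lemmas as well, so that only classical results are quoted.
Table~\ref{tab} compares the two proofs.

\begin{table}[h]
\centering
\caption{What the two proofs use.}\label{tab}
\smallskip
\begin{tabular}{lcc}
\toprule
 & \cite{zpw} & This note\\
\midrule
Auxiliary chains & two per scheme & none\\
Error recursions & three per scheme & one in total\\
Moment bounds for a numerical chain (PM) & fourth order & none\\
Gaussian couplings per PM step & $k$ & one\\
Cases for contractive and other times & yes & no\\
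Score Lipschitz in time (PM) & assumed & not assumed\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:prelim} defines the samplers and Section~\ref{sec:main} states
the results. Section~\ref{sec:overview} reduces them to three one-step estimates.
The appendices contain the proofs.

\section{Preliminaries on SGMs}\label{sec:prelim}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $\|\xi\|_p=(\E|\xi|^p)^{1/p}$, and
$\law(\xi)$ for the law of $\xi$. The operator and Frobenius norms are
$\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm F}$. The standard Gaussian law on $\R^d$
is $\gamma^d$, and we identify laws with their densities. The distance
$\W(\nu,\nu')$ is the minimum of $\|\xi-\xi'\|_2$ over all couplings
$\xi\sim\nu$, $\xi'\sim\nu'$.

\subsection{Score-based generative models}

The Ornstein--Uhlenbeck process started from $\mu$ has at time $s$ the law $p_s$
of
\begin{equation}\label{eq:ou}
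\overrightarrow X_s=\e^{-s}\overrightarrow X_0+\sqrt{1-\e^{-2s}}\,Z,
\qquad (\overrightarrow X_0,Z)\sim\mu\otimes\gamma^d .
\end{equation}
Fix $T>0$ and put $\tilde p_s=p_s/\gamma^d$. The reverse equation is
\begin{equation}\label{eq:rev}
\dd X_t=b_t(X_t)\dd t+\sqrt2\dd W_t,\qquad
b_t(x)=x+2\nabla\log p_{T-t}(x)=-x+2\nabla\log\tilde p_{T-t}(x).
\end{equation}
By the time-reversal theorem \cite{ccgl}, if $X_0\sim p_T$ is independent of the
Brownian motion $W$, then $X_t\sim p_{T-t}$ for all $t\in[0,T]$. A sampler
replaces $b$ by $\hat b_t(x)=x+2s_\theta(T-t,x)$, where $s_\theta$ is the learned
score.

\subsection{Time discretization schemes}

Given integers $N,k\ge1$, let $h=T/N$, $\delta=h/k$, $t_n=nh$ and
$t_{n,j}=t_n+j\delta$. Both schemes start from $Y_0\sim\gamma^d$.
\begin{itemize}
\item The EM method is
$Y_{n+1}=Y_n+h\hat b_{t_n}(Y_n)+\sqrt2\,(W_{t_{n+1}}-W_{t_n})$.
\item The PM method sets, for $0\le j\le k$,
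\begin{equation}\label{eq:pm}
\begin{aligned}
\tilde Y_{n,j}&=Y_n+j\delta\,\hat b_{t_n}(Y_n)+\sqrt2\,(W_{t_{n,j}}-W_{t_n}),\\
Y_{n,j}&=\tilde Y_{n,j}+h\sum_{i<j}B_{n,i}
 \big(\hat b_{t_{n,i}}(\tilde Y_{n,i})-\hat b_{t_n}(Y_n)\big),
\qquad Y_{n+1}=Y_{n,k}.
\end{aligned}
\end{equation}
The $B_{n,i}$ are Bernoulli$(1/k)$ variables. They, $W$ and $Y_0$ are mutually
independent.
\end{itemize}
Formula \eqref{eq:pm} is the substep recursion of \cite{zpw} in summed form. It
uses at most two score evaluations per step on average. For $k=1$ it is the EM
method.

\section{Assumptions and main results}\label{sec:main}

The three assumptions below are Assumptions 3.2--3.4 of \cite{zpw}.

\begin{assumption}[Weak convexity]\label{as:weak}
We have $\mu\propto\e^{-V}$ with $V\in\mathcal C^1(\R^d)$, and there are
$\alpha,M>0$ such that, for all $x,y$ and with $r=|x-y|$,
\[
\ip{\nabla V(x)-\nabla V(y)}{x-y}\ge\alpha r^2-2\sqrt M\,r\tanh(\sqrt M\,r/2).
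\]
\end{assumption}

\begin{assumption}[One-sided Lipschitz]\label{as:lip}
For all $x,y$, $\ip{\nabla V(x)-\nabla V(y)}{x-y}\le L_V|x-y|^2$.
\end{assumption}

\begin{assumption}[Score estimation error]\label{as:score}
For $0\le n<N$ and $0\le j<k$,
\[
\big\|s_\theta(T-t_{n,j},Y_{n,j})-\nabla\log p_{T-t_{n,j}}(Y_{n,j})\big\|_2
\le\epsilon_0 .
\]
\end{assumption}

Fix $L'$ with $|\nabla V(0)|\le L'\sqrt d$. Throughout, $C$ denotes a constant
that depends only on $\alpha,M,L_V,L'$ and may change from line to line. We put
$\tau=\min\{T,1\}$.

The same normalization $L'$ is used in \cite[proof of Lemma B.3]{zpw}, and it
cannot be dropped. For $\mu=\mathcal N(m,I)$ and the exact score, the mean of the
EM output tends to $2hm/(\e^h-1+h)$ as $T\to\infty$, which is an error of order
$h|m|$.

\subsection{Main result for the Euler--Maruyama method}

\begin{thm}[EM]\label{thm:em}
Under Assumptions \ref{as:weak}--\ref{as:score}, the EM method with $h\le1$
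satisfies
\[
\W(\mu,\law(Y_N))\le
C\Big(\sqrt{\tau d}\,h+\e^{-T}\W(\mu,\gamma^d)+\tau\epsilon_0\Big).
\]
\end{thm}

\subsection{Main result for the Poisson midpoint method}

\begin{thm}[PM]\label{thm:pm}
Under Assumptions \ref{as:weak}--\ref{as:score}, the PM method with $h\le1$ and
any $k\ge1$ satisfies
\[
\W(\mu,\law(Y_N))\le
C\Big(\sqrt\tau\,\cE+\e^{-T}\W(\mu,\gamma^d)+\tau\epsilon_0\Big),
\qquad
\cE:=\frac{\sqrt d\,h}{k}+\sqrt d\,h^{3/2}+\sqrt{k-1}\,d\,h^2 .
\]
\end{thm}

\begin{cor}\label{cor}
Let $0<\epsilon<1$ and suppose that $\epsilon_0\le\epsilon/C$. With $T$ of order
$\log(2d/\epsilon)$, accuracy $\epsilon$ in $\W$ is reached by EM in
$\tilde{\mathcal O}(\sqrt d/\epsilon)$ steps. For a suitable $k$, it is reached
by PM in
\[
\tilde{\mathcal O}\big(\sqrt d\,\epsilon^{-3/5}+d^{1/3}\epsilon^{-2/3}\big)
\subseteq\tilde{\mathcal O}\big(\sqrt d\,\epsilon^{-2/3}\big)
\quad\text{steps.}
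\]
Here $\tilde{\mathcal O}$ hides $C$ and a factor $\log(2d/\epsilon)$.
\end{cor}

\begin{rem}[Comparison with \cite{zpw}]
Theorems 3.5 and 3.9 of \cite{zpw} bound the same distance by
\[
C'\e^{C'\eta}\big(D+\e^{-T}\W(\mu,\gamma^d)+T\epsilon_0\big),\qquad
D=\begin{cases}
\sqrt{Td}\,h&\text{(EM)},\\
T^3\big(\sqrt d\,h/k+kdh^2+dh^2+\sqrt d\,h^{3/2}\big)&\text{(PM)},
\end{cases}
\]
where $\eta\ge0$ and $C'$ is an unspecified constant independent of $d$ and $h$.
Their step-size conditions force $h<1$, so our theorems imply theirs term by
term. For PM with $T<1$, a factor $T^{-5/2}$ goes into $C'$. Their constant must
depend on $T$ in that range: for $\mu=\gamma^d$, the exact score and $k=N=1$, the
error is $\sqrt d\,(\sqrt{1+h^2}-1)$ while $D=\mathcal O_d(h^4)$.

The term $\sqrt k\,dh^2$ already appears in the technical overview of \cite{zpw}.
The slightly better PM count in Corollary~\ref{cor} comes only from optimizing
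with this term in place of $kdh^2$.
\end{rem}

\section{Technical overview}\label{sec:overview}

\subsection{Decay of the relative score}

Lemma~\ref{lem:hess} shows that $x\mapsto b_t(x)+x$ is Lipschitz with constant
$2K\e^{-2(T-t)}$, where $K\le C$. Thus $b_t$ is the contracting drift $-x$ plus a
perturbation whose Lipschitz constant is integrable in time. As in \cite{koike},
there is then no need to locate the time at which contraction fails. On the
$n$-th step the Lipschitz constant of the perturbation is at most
\begin{equation}\label{eq:ell}
\ell_n:=2K\e^{-2(T-t_{n+1})},\qquad\text{and}\qquad
\sum_{n<N}h\ell_n\le\frac{2Kh}{1-\e^{-2h}}\le3K .
\end{equation}

\subsection{Overview of the proofs of Theorems \ref{thm:em} and \ref{thm:pm}}
\label{sec:step}

\paragraph{One step.}
The following setting is used in Appendices \ref{app:disc}--\ref{app:main}. Put
$u_n=\W(p_{T-t_n},\law(Y_n))$. Fix $n<N$ with $u_n<\infty$, let $(X_0,Y)$ be an
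optimal coupling of these two laws, and set
\[
\zeta=X_0-Y,\qquad \cF_0=\sigma(X_0,Y).
\]
Take a Brownian motion $W$ on $[0,h]$ and Bernoulli$(1/k)$ variables
$B_0,\dots,B_{k-1}$, all independent of one another and of $\cF_0$. Let
$S=\sum_jB_j$. Sums over $j$ run from $0$ to $k-1$. Within the step we measure
time from $t_n$, so that $b_t$ stands for $b_{t_n+t}$. Define
\begin{equation}\label{eq:F}
P_j(x)=x+j\delta\,b_0(x)+\sqrt2\,W_{j\delta},\qquad
F(x)=(1-S)\,b_0(x)+\sum_jB_j\,b_{j\delta}(P_j(x)),
\end{equation}
and define $\hat P_j$ and $\hat F$ in the same way from $\hat b$. By
\eqref{eq:pm}, $Y^+=Y+h\hat F(Y)+\sqrt2\,W_h$ has the law of $Y_{n+1}$.

\paragraph{Error decomposition.}
For any random vector $X_h\sim p_{T-t_{n+1}}$ we have
$u_{n+1}\le\|X_h-Y^+\|_2$ and
\begin{equation}\label{eq:dec}
X_h-Y^+=\zeta+\underbrace{h\big(F(X_0)-F(Y)\big)}_{G}
+\underbrace{X_h-X_0-hF(X_0)-\sqrt2\,W_h}_{R}
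+\underbrace{h\big(F(Y)-\hat F(Y)\big)}_{Q}.
\end{equation}

\paragraph{Step 1: discretization error $R$.}
This term involves only the exact process, whose moments are known. Its largest
part for large $k$ is the centered Bernoulli noise, of size $\sqrt d\,h^{3/2}$.
We drive the exact process by a Brownian motion that differs from $W$ only on the
last substep, and this reduces the cost of that noise to $\sqrt k\,dh^{5/2}$
(Proposition~\ref{prop:local}).

\paragraph{Step 2: inherited error $\zeta+G$.}
This is bounded by the triangle inequality and \eqref{eq:ell}
(Proposition~\ref{prop:stab}).

\paragraph{Step 3: score error $Q$.}
This has size $h\epsilon_0$ (Proposition~\ref{prop:score}).

\medskip\noindent
Squaring \eqref{eq:dec} gives one recursion for $u_n$, which is solved in
Appendix~\ref{app:main}.

\section{Conclusion and future work}

Both convergence guarantees of \cite{zpw} follow from one local error estimate
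and one recursion. Two limitations of that paper remain. The score error is
measured along the sampler rather than along the forward process. Also, the
constant, which we have not tried to optimize, depends exponentially on
$1/\alpha$, $M$ and $L_V$. Finally, the factor $\sqrt{k-1}$ in $\cE$ arises
because a single substep does all the smoothing. We do not pursue the
improvements that a longer smoothing interval may give.

\appendix

\section{Regularity along the forward process}

Decreasing $\alpha$ or increasing $L_V$ preserves the assumptions, so we take
$\alpha\le1\le L_V$. Since $\tanh z\le\min\{z,1\}$, Assumption~\ref{as:weak}
gives
\begin{equation}\label{eq:weak}
\ip{\nabla V(x)-\nabla V(y)}{x-y}\ge\alpha r^2-\min\{Mr^2,\,2\sqrt M\,r\},
\qquad r=|x-y| .
\end{equation}
Hence $\mu$ has Gaussian tails. Moreover, $V$ is both semiconvex and semiconcave,
so $\nabla V$ is Lipschitz. These facts justify the integrations by parts below.

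The first lemma is known with better constants; see \cite[Lemma 5.9]{clp},
\cite[Lemma 13]{ms} and \cite{gso}. We give a direct proof from the
Pr\'ekopa--Leindler inequality, used as in \cite{bl,gs}. That inequality says that
$\int f\int g\le(\int H)^2$ whenever $f,g,H\ge0$ are measurable and
$f(y)g(z)\le H(\frac{y+z}2)^2$ for all $y,z\in\R^d$.

\begin{lem}[Hessian bound]\label{lem:hess}
For $s>0$ and $x\in\R^d$,
$\|\nabla^2\log\tilde p_s(x)\|_{\rm op}\le K\e^{-2s}$, where
$K=L_V+1/\alpha+18M/\alpha^2$.
\end{lem}

\begin{proof}
Put $\lambda=\e^{-2s}/(1-\e^{-2s})$ and $a=\alpha+\lambda$. The law $\nu$ of
$\overrightarrow X_0$ given $\overrightarrow X_s=x$ is proportional to
$\e^{-U}$, where $U(y)=V(y)+\frac\lambda2|y-\e^sx|^2$. Let $\Sigma$ be its
covariance. Differentiating the density of \eqref{eq:ou} twice gives
$\nabla^2\log\tilde p_s(x)=\lambda\big((1+\lambda)\Sigma-I\big)$. We claim that,
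for each unit vector $w$, the variance $v=\ip w{\Sigma w}$ satisfies
\begin{equation}\label{eq:cov}
\frac1{L_V+\lambda}\le v\le\frac1a+\frac{18M}{a^2}.
\end{equation}
Since $\lambda/(1+\lambda)=\e^{-2s}$ and $a\ge\alpha(1+\lambda)$, the claim places
the eigenvalues of the Hessian between $-(L_V-1)\e^{-2s}$ and
$(1/\alpha+18M/\alpha^2)\e^{-2s}$, which proves the lemma.

The lower bound in \eqref{eq:cov} is the Cram\'er--Rao inequality. Integration by
parts gives $\operatorname{Cov}_\nu(\ip wy,\partial_wU)=1$ and
$\E_\nu(\partial_wU)^2=\E_\nu\partial_w^2U\le L_V+\lambda$, and Cauchy--Schwarz
applies.

For the upper bound, note that $U$ satisfies \eqref{eq:weak} with $a$ in place of
$\alpha$. Integrating outward from the midpoint of $y$ and $z$ gives
\[
U(y)+U(z)-2U\big(\tfrac{y+z}2\big)\ge\psi(|y-z|),\qquad
\psi(r):=\tfrac14ar^2-\min\{\tfrac14Mr^2,\sqrt M\,r\}.
\]
For $t>0$ let $\psi^*(t)=\sup_{r\ge0}(tr-\psi(r))$. Apply the Pr\'ekopa--Leindler
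inequality to $f=\e^{t\ip w\cdot-U}$, $g=\e^{-t\ip w\cdot-U}$ and
$H=\e^{\psi^*(t)/2-U}$. For independent $y,z\sim\nu$, it yields the second
inequality in
\[
\cosh\big(t\sqrt{2v}\big)\le\E\,\e^{t\ip w{y-z}}\le\e^{\psi^*(t)} .
\]
The first follows from Jensen's inequality applied to each even moment, because
$\ip w{y-z}$ is symmetric with variance $2v$.

If $a\ge2M$, use $\psi^*(t)\le t^2/(a-M)$ and let $t\to0$. This gives
$v\le1/(a-M)\le1/a+2M/a^2$. If $a<2M$, take $t=\sqrt M$, for which
$\psi^*(t)\le4M/a$. Then $\sqrt{2Mv}\le\log2+4M/a\le6M/a$, so $v\le18M/a^2$.
\end{proof}

The identity in the next lemma is due to Conforti, Durmus and Gentiloni Silveri
\cite{cdg}, and it is also used in \cite{zpw}.

\begin{lem}[The drift along the exact process]\label{lem:drift}
Let $X$ solve \eqref{eq:rev} with $X_t\sim p_{T-t}$, and put $\beta_t=b_t(X_t)$.
For $t<T$,
\begin{equation}\label{eq:ito}
\dd\beta_t=X_t\dd t+\sqrt2\,\nabla b_t(X_t)\dd W_t,\qquad
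\|X_t\|_4\le C\sqrt d,\qquad \|\nabla b_t(X_t)\|_{\rm F}\le C\sqrt d .
\end{equation}
Consequently $\|\beta_t-\beta_r\|_4\le C\sqrt{d(t-r)}$ when $0\le t-r\le1$.
\end{lem}

\begin{proof}
Let $m=\|\overrightarrow X_0\|_4$. Integration by parts gives
$\E_\mu[|y|^2\ip y{\nabla V(y)}]=(d+2)\E_\mu|y|^2$. By \eqref{eq:weak} applied to
$y$ and $0$,
\[
\alpha m^4\le(2\sqrt M+L'\sqrt d)\,m^3+(d+2)\,m^2 .
\]
So $m\le C\sqrt d$, and \eqref{eq:ou} gives the moment bound at all times. The
Frobenius bound follows from Lemma~\ref{lem:hess}. As the score has mean zero
under $p_s$, these bounds also give $|b_t(0)|\le C\sqrt d$. In particular
\eqref{eq:rev} has a unique strong solution on the whole of $[0,T]$.

For $g_s=\nabla\log p_s$, the Fokker--Planck equation
$\partial_sp=\Delta p+\nabla\cdot(xp)$ gives
$\partial_sg=\Delta g+\nabla g\,(x+2g)+g$. By It\^o's formula,
\[
\dd\,g_{T-t}(X_t)=-g_{T-t}(X_t)\dd t+\sqrt2\,\nabla g_{T-t}(X_t)\dd W_t .
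\]
Since $\beta_t=X_t+2g_{T-t}(X_t)$, this proves the identity. The last claim
follows from the Burkholder--Davis--Gundy inequality, whose constant does not
depend on $d$.
\end{proof}

\section{Bound on discretization error}\label{app:disc}

We first record a bound for Bernoulli sums. Let the random vectors
$v_0,\dots,v_{k-1}$ be jointly independent of $(B_j)$. H\"older's inequality gives
$|\sum_jB_jv_j|^p\le S^{p-1}\sum_jB_j|v_j|^p$, and by symmetry
$\E[S^{p-1}B_j]=\E S^p/k$. Therefore
\begin{equation}\label{eq:bern}
\Big\|\sum_jB_jv_j\Big\|_p\le\|S\|_p\Big(\frac1k\sum_j\|v_j\|_p^p\Big)^{1/p}.
\end{equation}
The factorial moments of $S$ are at most $1$, so $\E S^2\le2$, $\E S^4\le15$ and
$\|1-S\|_2\le1$.

The next inequality is due to Paulin and Whalley \cite{pw}, who have a slightly
better constant. Like one of their proofs, the one below uses stochastic
localization \cite{eldan}. The coupling is the innovation process of filtering
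theory.

\begin{lem}[Gaussian smoothing]\label{lem:smooth}
Let $\xi$ be a centered random vector with finitely many values, and let $W$ be an
independent Brownian motion on $[0,\delta]$. There is a Brownian motion $\bar W$
on $[0,\delta]$, given by an explicit formula in $\xi$, $W$ and $\law(\xi)$, such
that
\[
\E\big|\xi+\sqrt2\,W_\delta-\sqrt2\,\bar W_\delta\big|^2
\le\frac{\E|\xi|^4}{6\delta}.
\]
\end{lem}

\begin{proof}
Put $v=\xi/(\sqrt2\,\delta)$ and $U_t=tv+W_t$. Let $m_t$ and $\Gamma_t$ be the
conditional mean and covariance of $v$ given $(U_r)_{r\le t}$. By Bayes' formula,
the conditional law is $\law(v)$ reweighted by $\exp(\ip v{U_t}-t|v|^2/2)$. Thus
$m_t$ is a smooth function of $(t,U_t)$, and its Jacobian in $U_t$ is $\Gamma_t$.

In the filtration of $U$, the process $\bar W_t=U_t-\int_0^tm_r\dd r$ is a
continuous martingale with quadratic variation $tI$. By L\'evy's theorem it is a
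Brownian motion. The process $m_t$ is also a martingale, with $m_0=0$, so It\^o's
formula reduces to $\dd m_t=\Gamma_t\dd\bar W_t$. Hence
\[
\xi+\sqrt2\,W_\delta-\sqrt2\,\bar W_\delta=\sqrt2\int_0^\delta m_t\dd t
=\sqrt2\int_0^\delta(\delta-t)\,\Gamma_t\dd\bar W_t .
\]
We have
$\|\Gamma_t\|_{\rm F}\le\operatorname{tr}\Gamma_t\le\E[|v|^2\mid(U_r)_{r\le t}]$,
so $\E\|\Gamma_t\|_{\rm F}^2\le\E|v|^4$. By the It\^o isometry, the second moment
is at most $\frac23\delta^3\,\E|v|^4=\E|\xi|^4/(6\delta)$.
\end{proof}

We now work in the setting of Section~\ref{sec:step}.

\begin{prop}[Local error]\label{prop:local}
There is a random vector $X_h\sim p_{T-t_{n+1}}$ for which the term $R$ in
\eqref{eq:dec} satisfies
\[
\|\E[R\mid\cF_0]\|_2\le Ch\,\cE,\qquad \|R\|_2\le C\sqrt h\,\cE .
\]
\end{prop}

\begin{proof}
Write $P_j=P_j(X_0)$ and $\Delta_j=b_{j\delta}(P_j)-b_0(X_0)$. By \eqref{eq:F},
\[
hF(X_0)=\delta\sum_jb_{j\delta}(P_j)+\xi,\qquad
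\xi:=h\sum_j\big(B_j-\tfrac1k\big)\Delta_j .
\]

\emph{Step I: the coupling.}
Every $\Delta_j$ is measurable with respect to
$\cG=\cF_0\vee\sigma(W_t:t\le h-\delta)$. Given $\cG$, the vector $\xi$ is
therefore a centered function of $(B_j)$. It takes finitely many values and is
independent of the increments of $W$ on $[h-\delta,h]$. Apply
Lemma~\ref{lem:smooth} to these increments, conditionally on $\cG$; its formula is
measurable in $(\Delta_j)$. Leave $W$ unchanged on $[0,h-\delta]$.

The result is a Brownian motion $\bar W$ on $[0,h]$, independent of $\cF_0$ and
equal to $W$ up to time $h-\delta$. The vector
$\rho:=\xi+\sqrt2\,W_h-\sqrt2\,\bar W_h$ satisfies
\[
\E[\rho\mid\cG]=0,\qquad \|\rho\|_2\le\|\xi\|_4^2/\sqrt{6\delta}.
\]
Let $(X_t)_{t\le h}$ solve \eqref{eq:rev} from $X_0$, driven by $\bar W$. Then
$X_t\sim p_{T-t_n-t}$, and Lemma~\ref{lem:drift} applies to $\beta_t=b_t(X_t)$.

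\emph{Step II: the predictors.}
For $j<k$ the two Brownian motions agree at time $j\delta$, so
$X_{j\delta}-P_j=\int_0^{j\delta}(\beta_t-\beta_0)\dd t$.
Lemmas~\ref{lem:hess} and~\ref{lem:drift} give
\begin{equation}\label{eq:pred}
\|\beta_{j\delta}-b_{j\delta}(P_j)\|_4\le C\sqrt d\,h^{3/2},
\qquad\text{and hence}\qquad \|\Delta_j\|_4\le C\sqrt{dh}.
\end{equation}
By \eqref{eq:bern}, $\|\xi\|_4\le C\sqrt d\,h^{3/2}$. Also $\xi=0$ when $k=1$. In
all cases, therefore, $\|\rho\|_2\le C\sqrt{k-1}\,dh^{5/2}$.

\emph{Step III: the remainder.}
Let $\phi(t)=(j+1)\delta-t$ for $t\in[j\delta,(j+1)\delta)$, so that
$0\le\phi\le\delta$. Integration by parts on each substep gives
$\int_0^h\beta_t\dd t-\delta\sum_j\beta_{j\delta}=\int_0^h\phi\dd\beta$. Since
$X_h=X_0+\int_0^h\beta_t\dd t+\sqrt2\,\bar W_h$, the identity \eqref{eq:ito}
yields
\[
R=\underbrace{\int_0^h\phi(t)X_t\dd t
+\delta\sum_j\big(\beta_{j\delta}-b_{j\delta}(P_j)\big)}_{R_1}
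+\underbrace{\sqrt2\int_0^h\phi(t)\nabla b_t(X_t)\dd\bar W_t-\rho}_{R_2}.
\]
By \eqref{eq:ito} and \eqref{eq:pred},
$\|R_1\|_2\le C\sqrt d\,(h\delta+h^{5/2})\le Ch\,\cE$. Next,
$\E[R_2\mid\cF_0]=0$, and the It\^o isometry gives
$\|R_2\|_2\le C\sqrt{dh}\,\delta+\|\rho\|_2\le C\sqrt h\,\cE$. Both claims follow.
\end{proof}

\section{Bound on the inherited error}

\begin{prop}[Stability]\label{prop:stab}
We have $\|G\|_2\le Chu_n$ and $\|\zeta+G\|_2\le(1-h/6+Ch\ell_n)\,u_n$.
\end{prop}

\begin{proof}
Let $D_j=b_{j\delta}(P_j(X_0))-b_{j\delta}(P_j(Y))$, and note that
$P_j(X_0)-P_j(Y)=\zeta+j\delta D_0$. During the step, $x\mapsto b_t(x)+x$ is
$\ell_n$-Lipschitz, and $\ell_n\le2K$. Hence $|D_0+\zeta|\le\ell_n|\zeta|$ and
\[
|D_j+\zeta|\le j\delta|D_0|+\ell_n|\zeta+j\delta D_0|
\le(j\delta+C\ell_n)\,|\zeta| .
\]
By \eqref{eq:F}, $G/h+\zeta=(1-S)(D_0+\zeta)+\sum_jB_j(D_j+\zeta)$. Apply
\eqref{eq:bern} with $p=2$, using $\frac1k\sum_j(j\delta)^2\le h^2/3$ and
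$\sqrt{2/3}<5/6$. This gives
\[
\|G+h\zeta\|_2\le h\big(\tfrac56h+C\ell_n\big)u_n .
\]
Both claims follow from $h\le1$ and $\zeta+G=(1-h)\zeta+(G+h\zeta)$.
\end{proof}

\section{Bound on score matching error}

\begin{prop}[Score error]\label{prop:score}
We have $\|Q\|_2\le Ch\epsilon_0$.
\end{prop}

\begin{proof}
Assumption~\ref{as:score} controls the score at $Y_{n,j}$, whereas the scheme
evaluates it at $\tilde Y_{n,j}$. These points coincide on the event
$B_{n,0}=\dots=B_{n,j-1}=0$. This event is independent of $\tilde Y_{n,j}$ and has
probability $(1-1/k)^j\ge1/\e$ for $j<k$. As $\hat P_j(Y)$ has the law of
$\tilde Y_{n,j}$, we obtain
\[
\|(\hat b_{j\delta}-b_{j\delta})(\hat P_j(Y))\|_2\le2\sqrt\e\,\epsilon_0 .
\]
Also $\hat P_j(Y)-P_j(Y)=j\delta\,(\hat b_0-b_0)(Y)$ has $L^2$ norm at most
$2\epsilon_0$. Since $b_{j\delta}$ is $C$-Lipschitz,
$\|\hat b_{j\delta}(\hat P_j(Y))-b_{j\delta}(P_j(Y))\|_2\le C\epsilon_0$ for every
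$j<k$. Now apply \eqref{eq:F} and \eqref{eq:bern}.
\end{proof}

\section{Proof of Theorems \ref{thm:em} and \ref{thm:pm}}\label{app:main}

Couple $\mu$ and $\gamma^d$ optimally and use the same $Z$ for both in
\eqref{eq:ou}. This gives $u_0\le\e^{-T}\W(\mu,\gamma^d)$.

Take $X_h$ from Proposition~\ref{prop:local} and square \eqref{eq:dec}. Since
$\zeta$ is $\cF_0$-measurable,
\[
u_{n+1}^2\le\|\zeta+G\|_2^2
+2u_n\big(\|\E[R\mid\cF_0]\|_2+\|Q\|_2\big)
+2\|G\|_2\|R+Q\|_2+\|R+Q\|_2^2 .
\]
Put $q_n=1-h/6+Ch\ell_n$. Propositions~\ref{prop:local}, \ref{prop:stab}
and~\ref{prop:score} give
\begin{equation}\label{eq:rec}
u_{n+1}^2\le q_n^2u_n^2+Ch\big((\cE+\epsilon_0)\,u_n+\cE^2+h\epsilon_0^2\big).
\end{equation}
By induction, $u_*=\max_{n\le N}u_n$ is finite. By \eqref{eq:ell}, a product of
$i$ consecutive factors $q_n^2$ is at most $C\e^{-ih/3}$. Moreover,
$h\sum_{i<N}\e^{-ih/3}\le4\tau$. Iterating \eqref{eq:rec} therefore gives
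\[
u_*^2\le Cu_0^2+C\tau\big((\cE+\epsilon_0)\,u_*+\cE^2+h\epsilon_0^2\big).
\]
Solve this quadratic inequality and use $h\le\tau\le1$. We get
\[
\W(\mu,\law(Y_N))=u_N\le u_*\le C\big(u_0+\sqrt\tau\,\cE+\tau\epsilon_0\big),
\]
which is Theorem~\ref{thm:pm}. For $k=1$ we have $\cE\le2\sqrt d\,h$, which gives
Theorem~\ref{thm:em}. \qed

\section{Proof of Corollary \ref{cor}}

Let $\epsilon_1=\epsilon/(5C)$, with $C\ge1$ as in the theorems, and suppose that
$\epsilon_0\le\epsilon_1$. By the moment bound in Lemma~\ref{lem:drift},
$\W(\mu,\gamma^d)=\mathcal O(\sqrt d)$. So some $T\ge1$ of order
$\log(2d/\epsilon)$ makes $\e^{-T}\W(\mu,\gamma^d)\le\epsilon_1$. For EM it then
suffices that $h\le\epsilon_1/\sqrt d$.

For PM take $k=\lceil\sqrt d\,h/\epsilon_1\rceil$. Then
$\sqrt d\,h/k\le\epsilon_1$ and
$\sqrt{k-1}\,dh^2\le d^{5/4}h^{5/2}\epsilon_1^{-1/2}$. Each term of $\cE$ is thus
at most $\epsilon_1$ once
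\[
h\le\min\big\{\epsilon_1^{3/5}d^{-1/2},\ \epsilon_1^{2/3}d^{-1/3}\big\}.
\]
In both cases, the least admissible $N=T/h$ has the stated order. \qed

\end{document}
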